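\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ball}{\mathbb{B}}

\begin{document}
\title{Single-Scheme Source-Channel Coding over Unknown Channels:\\ The GMI, the LM Rate and a Sharp Third-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahmood, Viswanathan and Du proved a normal approximation for lossy source-channel codes that are designed for one channel and used on another. Their decoder has a parameter $t$ whose best value depends on the unknown channel, and they asked whether a single code can attain the generalized mutual information (GMI) or the LM rate. We answer both questions for standard Borel alphabets, arbitrary decoding metrics and nonstationary memoryless channels. Under their hypotheses, one code attains their first- and second-order terms for all $t$ at once, with third-order term $\frac34\log k$, where $k$ is the source blocklength. A converse over all codes shows that the coefficient $\frac34$ cannot be lowered. For stationary channels, or for a value of $t$ named in advance, the same code has coefficient $\frac12$, which improves their source-dependent coefficient. With i.i.d. inputs the code also attains the LM rate, a first-order gain, up to an explicit penalty. This penalty is bounded for broad classes of channels and metrics, and we show that it cannot be omitted in general.
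\end{abstract}

\section{Introduction}

A joint source-channel code is often fixed before the channel is known. Mahmood, Viswanathan and Du \cite{MVD} studied this situation for a known memoryless source and memoryless, possibly nonstationary channels. From a design channel and a parameter $t>0$, they build a randomized code that maps $k$ source letters to $n$ channel letters. Their main result \cite[Theorem 1]{MVD} says that its excess-distortion probability on the true channel is at most $\epsilon$ if
\begin{equation}\label{intro}
\sC-kR\ \ge\ \sigma\,\sQ^{-1}(\epsilon)+\gamma\log k+O(1),\qquad \gamma=\bar c-\tfrac12 .
\end{equation}
Here $R$ is the rate-distortion function, $\sC$ is the total mismatched-design rate at $t$, $\sigma^2$ is the total dispersion, and $\bar c\ge1$ depends on the source.

The best $t$ depends on the true channel, and different values of $t$ give different decoders. The GMI is therefore reached only as an envelope over many codes. The concluding section of \cite{MVD} asks for arbitrary metrics, for the LM rate, and for a \emph{single scheme} that attains the GMI or the LM rate. We keep the encoder of \cite{MVD}, change the decoder, and address all three.

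\subsection{Related Work and Contributions}

Our results are as follows.
\begin{enumerate}
\item One code satisfies \eqref{intro} for every $t$, with $\gamma=\frac34$ and no additional hypothesis. It has $\gamma=\frac12$ for stationary channels and for any countable set of values of $t$ named in advance (Theorem \ref{gmi}). The last case already strengthens \cite[Theorem 1]{MVD}.
\item For i.i.d. inputs, the same code satisfies \eqref{intro} for every pair $(t,a(\cdot))$ in the dual formula for the LM rate, up to a penalty that we bound (Theorem \ref{lm} and Proposition \ref{gam}).
\item The coefficient $\frac34$ is optimal (Theorem \ref{conv}). The LM bound is false without a penalty, even at second order (Proposition \ref{nolm}).
\end{enumerate}

The matched normal approximation is due to Kostina and Verd\'u \cite{KV13}, and the Poisson code to Li and Anantharam \cite{LA}. The term $\frac12\log k$ was recently shown to be exact for a Gaussian source over block erasure channels by Mahmood \cite{Mah}, and for compression of finite-alphabet sources by Tan \cite{Tan}. From these two papers we take the idea of keeping the quadratic remainder of the distortion-ball exponent random. This is what replaces $\bar c-\frac12$ by $\frac12$. Neither paper treats mismatch.

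In channel coding, constant-composition codes attain the LM rate on finite alphabets. On general alphabets, the cost-constrained ensembles of \cite{GLT,SMG} depend on $a(\cdot)$, and hence on the true channel; see \cite{survey}. On finite alphabets one can also decode source-channel codes by empirical mutual information \cite{WIK}. This removes the decoding mismatch, at a logarithmic cost that grows with the alphabet sizes. Our constants do not depend on the channel alphabets.

Our decoder uses Shtarkov's normalized envelope \cite{Sht}. Merging decoders is a standard route to universality \cite{FL}, and Elkayam and Feder \cite{EF} merge metrics through such an envelope. Their merge loses a polynomial factor, whereas we need the loss up to a constant. We remove $a(\cdot)$ by conditioning on the multiset of codeword letters, a classical statistical device \cite{Kal}. The resulting permanents appear in \cite{HLP,HNW}, and our spectral bound on them follows the idea of Han and Niles-Weed \cite{HNW}.

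Section \ref{pre} sets up the problem. Sections \ref{ach} and \ref{cv} state the achievability and converse results, and Section \ref{end} lists what remains open. The proofs are in the appendices.

\section{Preliminaries}\label{pre}

\subsection{Notation and Regularity Assumptions}

All alphabets are standard Borel and logarithms are natural. We write $[n]=\{1,\dots,n\}$, and $\sQ$ is the standard Gaussian tail function. The letter $K$ denotes a finite positive constant that may change from line to line.

The source is i.i.d. with law $P_S$. The distortion is the per-letter average of $\dd\ge0$, and $P_e$ is the probability that it exceeds $d$, averaged over any randomness in the code. We make the source assumptions of \cite{MVD}:
\begin{itemize}
\item $d_{\min}<d<d_{\max}$, and $R=R_d(P_S)$ has a unique optimal test channel, with output law $P_Z^*$;
\item $\E\min_{z\in E}\dd(S,z)<\infty$ for some finite set $E$;
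\item $\E\dd(S,Z)^9<\infty$ for independent $S\sim P_S$ and $Z\sim P_Z^*$.
\end{itemize}
Let $\lambda^*=-\partial_dR_d(P_S)\in(0,\infty)$ and
\[
\Lambda(s,\lambda)=-\log\E\, e^{\lambda(d-\dd(s,Z))},\qquad \jmath(s)=\Lambda(s,\lambda^*),\qquad V=\Var\jmath(S).
\]
Primes denote derivatives in $\lambda$. The optimal test channel is the $\lambda^*$-tilt of $P_Z^*$ and meets the distortion constraint with equality \cite{KV12}, so
\begin{equation}\label{srcfacts}
\E\jmath(S)=R>0,\qquad \E\Lambda'(S,\lambda^*)=0 .
\end{equation}
The constant in \eqref{intro} is $\bar c=1+\Var\Lambda'(S,\lambda^*)/\E|\Lambda''(S,\lambda^*)|$.

A \emph{design} consists of input laws $Q_i$ and measurable metrics $q_i:\mathcal X\times\mathcal Y\to[0,\infty)$, $i\in[n]$. Put $Q=\bigotimes_iQ_i$. In \cite{MVD}, $q_i$ is the density of a design channel and $Q_i$ achieves its capacity. The true channel is $P=\bigotimes_iP_i$, and $(X^n,Y^n)\sim Q\times P$. We assume that the law of $(X_i,Y_i)$ has a density $p_i$ with respect to the product of its marginals. This follows from the finite-capacity assumption of \cite{MVD}.

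\subsection{One-Shot Source-Channel Coding}

Let $g:\mathcal X^n\times\mathcal Y^n\to[0,\infty]$ satisfy $\int g(x,y)Q(dx)\le1$ for every $y$. The encoder and decoder share a Poisson process $\{(\bar X_j,\bar Z_j,T_j)\}$ with intensity $Q\times(P_Z^*)^{\otimes k}\times\mathrm{Leb}_{[0,\infty)}$. Let $\rho(s^k)$ be the $(P_Z^*)^{\otimes k}$-probability of the distortion ball around $s^k$.

The encoder sends $\bar X_j$ for the earliest point whose $\bar Z_j$ lies in this ball, or for the earliest point overall if $\rho(s^k)=0$. The decoder outputs $\bar Z_j$ for the first $j$ that maximizes $g(\bar X_j,Y^n)/T_j$.

\begin{proposition}[{cf. \cite[Theorem 4]{LA}, \cite[Proposition 1]{MVD}}]\label{one}
If $L$ is an independent standard logistic variable, then
\[
P_e\le\Pp\big[\log g(X^n,Y^n)\le-\log\rho(S^k)+L\big].
\]
\end{proposition}
\textit{Proof:} See Appendix \ref{aux}. The logistic form is from \cite{MVD}.

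\subsection{Single-Letter Quantities}

For $t>0$ and measurable $a:\mathcal X\to\mathbb R$, define
\begin{gather}
\imath_i(x,y)=\log\frac{q_i(x,y)^te^{a(x)}}{\int q_i(u,y)^te^{a(u)}Q_i(du)},\label{dens}\\
\sC=\sum_{i=1}^n\E\,\imath_i(X_i,Y_i),\qquad \sigma^2=kV+\sum_{i=1}^n\Var\imath_i(X_i,Y_i).\notag
\end{gather}
For $a=0$ these are the quantities in \eqref{intro}. In the stationary case, the supremum of $\sC/n$ over $t$ with $a=0$ is the GMI, and the supremum over $(t,a)$ is the LM rate.

\begin{definition}
Let $\kappa\ge2$ be an integer. The triple $(P,t,a)$ is \emph{$\kappa$-regular} if the denominators in \eqref{dens} lie in $(0,\infty)$ at $y=Y_i$ almost surely, each $\imath_i=\imath_i(X_i,Y_i)$ is integrable, and
\[
\frac1\kappa<t<\kappa,\qquad \frac1\kappa\le\frac kn\le\kappa,\qquad \sigma^2\ge\frac n\kappa,\qquad \sum_{i=1}^n\E|\imath_i-\E\imath_i|^3\le\kappa n .
\]
\end{definition}
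The hypotheses of \cite[Theorem 1]{MVD} imply that $(P,t,0)$ is $\kappa$-regular, for one $\kappa$, at all the blocklengths considered there.

\section{Single-Scheme Results in the Memoryless Block Coding Framework}\label{ach}

\subsection{The Decoder}

Let $U(x,y)=\sum_i\log q_i(x_i,y_i)$. We compare a candidate codeword $x$ with a reference law $\nu$ of one of two types.
\begin{itemize}
\item \emph{Type I:} $\nu=Q$.
\item \emph{Type II}, used only when $Q_1=\dots=Q_n$: the decoder draws one uniformly random subset $A\subset[n]$. Then $\nu$ is the law of $(x_{\pi(1)},\dots,x_{\pi(n)})$, where $\pi$ is uniform among the permutations that preserve $A$.
\end{itemize}
For either type, put $\psi(\theta)=\log\int e^{\theta U(u,y)}\nu(du)$. Let $I_\theta=\theta U-\psi(\theta)$ if $\psi(\theta)$ is finite, and $I_\theta=-\infty$ otherwise. Define
\[
\bar I_\kappa=\sup_{\theta\in\mathbb Q\cap(1/\kappa,\kappa)}I_\theta,\qquad
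h_\gamma(v)=v-\frac{|v-kR-\gamma\log k|}{\omega},\qquad \omega=2+\sqrt{kV}.
\]
The envelope $\bar I_\kappa$ removes $t$. The function $h_\gamma$ discounts information levels far from those that the source needs.

We also record where the metric can be varied in steps of moderate size. Let $b,r\in\mathbb N$.
\begin{itemize}
\item For Type I, let $E_i=\{u:|\log q_i(u,y_i)|\le r\}$. Letter $i$ is \emph{$r$-soft} if $x_i\in E_i$, $Q_i(E_i)>0$, and $\log q_i(\cdot,y_i)$ has variance at least $1/r$ under $Q_i(\cdot\,|E_i)$. Let $G_r$ be the set of $(x,y)$ with at least $n/r$ such letters.
\item For Type II, cut each of $A$ and $A^c$ into consecutive blocks of $b$ indices, ignoring remainders. Consider the finite values of the block sum of $\log q_i(x_i,y_i)$ as the letters $x_i$ of a block are rearranged. The block is \emph{$r$-soft} if the largest value minus the smallest lies in $[1/r,r]$. Let $G_{b,r}$ be the set of $(x,y)$ with at least $n/r$ such blocks.
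\end{itemize}

\begin{definition}\label{code}
Fix a countable set $\mathcal T\subset(0,\infty)$ containing $1$. For both types, list the functions
\[
e^{I_\theta}\quad(\theta\in\mathcal T),\qquad\qquad e^{h_\gamma(\bar I_\kappa)}\one_G\quad\big(\kappa\ge2,\ \gamma\in\{0,\tfrac12,\tfrac34\}\big),
\]
where $G$ is the whole space or one of the sets just defined for that type. Enumerate them as $F_1,F_2,\dots$ in an order that does not depend on $n$, $k$ or the design; unused Type II entries are zero. The code $\mathcal C_{n,k}$ is the Poisson code with
\[
g(x,y)=\sum_{m\ge1}2^{-m}\frac{F_m(x,y)}{\int F_m(u,y)Q(du)},
\]
where $0/0=0$ and $v/0=\infty$ for $v>0$.
\end{definition}
This code does not depend on $P$, $t$, $a$, $\epsilon$ or $\kappa$.

\subsection{Achievability Theorems}

We call the setting \emph{stationary} if $(Q_i,q_i,P_i)$ is one fixed triple for all $i$ and $n$.

\begin{theorem}[Single-scheme GMI]\label{gmi}
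Fix $\epsilon\in(0,1)$ and $\kappa$. There are $c$ and $n_0$, depending only on the source, $\epsilon$ and $\kappa$, such that the following holds for $n\ge n_0$ and every design. The code $\mathcal C_{n,k}$ has $P_e\le\epsilon$ on $P$ whenever, for some $t$, the triple $(P,t,0)$ is $\kappa$-regular and
\begin{equation}\label{gmicond}
\sC-kR\ \ge\ \sigma\,\sQ^{-1}(\epsilon)+\gamma\log k+c,\qquad\gamma=\tfrac34 .
\end{equation}
One may take $\gamma=\frac12$ in each of these cases:
\begin{enumerate}
\item[(a)] $t\in\mathcal T$, with constants that also depend on $t$;
\item[(b)] $V=0$;
\item[(c)] the setting is stationary, with constants that also depend on $(Q_1,q_1,P_1)$;
\item[(d)] the expected number of $\kappa$-soft letters of $(X^n,Y^n)$ is at least $2n/\kappa$.
\end{enumerate}
If (b) and (d) both hold, one may take $\gamma=0$.
\end{theorem}

For $B\subset[n]$, define the normalized permanent $\Pi_B$, with $\Pi_\varnothing=1$, and the penalty $\Gamma$ by
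\[
\Pi_B=\frac1{|B|!}\sum_{\pi\in\mathrm{Sym}(B)}\prod_{i\in B}e^{\imath_i(X_{\pi(i)},Y_i)},\qquad \Gamma=\max_{B\subset[n]}\E\log^+\Pi_B .
\]

\begin{theorem}[Single-scheme LM rate]\label{lm}
Suppose $Q_1=\dots=Q_n$. With $c$ and $n_0$ as in Theorem \ref{gmi}, the same code has $P_e\le\epsilon$ on $P$ whenever $n\ge n_0$ and, for some $(t,a)$, the triple $(P,t,a)$ is $\kappa$-regular and
\begin{equation}\label{lmcond}
\sC-kR\ \ge\ \sigma\,\sQ^{-1}(\epsilon)+\gamma\log k+c\,(1+\Gamma),\qquad\gamma=\tfrac34 .
\end{equation}
The improvements to $\gamma=\frac12$ and $\gamma=0$ also hold, with (d) replaced by the condition that $|\log q_i|\le\kappa$ everywhere for all $i$.
\end{theorem}
\textit{Proof:} Both theorems are proved in Appendix \ref{main}.

\begin{proposition}\label{gam}
Suppose $Q_1=\dots=Q_n$.
\begin{enumerate}
\item[(a)] Suppose each pair $(X_i,Y_i)$ has $\chi^2$-information $\E\,p_i(X_i,Y_i)-1\le\beta$ and squared maximal correlation at most $\eta\le1$. Then $\Gamma\le1+\beta\sum_{l=1}^n\eta^{l-1}/l$, for all metrics and all $(t,a)$.
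\item[(b)] If $|\imath_i(x,y)|\le\beta$ for all $i,x,y$, then $\Gamma\le1+e^{2\beta}$ for every true channel.
\item[(c)] In the stationary setting with $I(X_1;Y_1)<\infty$, we have $\Gamma=o(n)$.
\end{enumerate}
\end{proposition}
\textit{Proof:} See Appendix \ref{perm}.

\subsection{Discussion of Theorems \ref{gmi} and \ref{lm}}

Placing the value of $t$ used in \cite[Theorem 1]{MVD} in $\mathcal T$ gives that theorem's guarantee with $\bar c-\frac12$ replaced by $\frac12$. The same code then serves all other values of $t$ as well.

If $\log q_i$ and $a$ are uniformly bounded, Theorem \ref{lm} has remainder $\frac12\log k+O(1)$ uniformly over nonstationary true channels. For arbitrary metrics, bounded $\chi^2$-information gives $\Gamma=O(\log n)$, and $\eta<1$ then gives $\Gamma=O(1)$. For example, a Gaussian input in Gaussian noise at signal-to-noise ratio $\beta$ has $\chi^2$-information $\beta$ and $\eta=\beta/(1+\beta)$. Part (c) shows that the penalty never affects the first-order term of a stationary channel with finite mutual information.

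The gain over \cite{MVD} can be of first order. Take uniform binary inputs and a binary symmetric design channel with crossover probability in $(0,\frac12)$. Let the true crossover probabilities be $0.01$ and $0.49$. The GMI is $0.131$ nats. For a suitable $(t,a)$, the function \eqref{dens} is the true information density, so Theorem \ref{lm} gives the mutual information, $0.199$ nats.

\section{Converse Results}\label{cv}

The coefficient $\frac12$ cannot be lowered in general, even for a known channel \cite{Mah,Tan}. We now show that not knowing $t$ can cost a further $\frac14\log k$. In this section the source is $\mathcal N(0,1)$, the distortion is squared error, and $0<d<1$. Codes are arbitrary: they may be randomized and may depend on $\epsilon$.

\begin{theorem}[Optimality of $\frac34$]\label{conv}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] There are $\kappa$ and $c$ with the following property. For every large $k$ there are an $n$, a design channel and finitely many $\kappa$-regular triples $(P^{(j)},t_j,0)$, each satisfying
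\begin{equation}\label{convcond}
\sC-kR\ge\sigma\,\sQ^{-1}(\epsilon)+\tfrac34\log k-c,
\end{equation}
such that every $(n,k)$ code has $P_e>\epsilon$ on some $P^{(j)}$.
\item[(b)] There are one infinite sequence of design channels and blocklengths $(n_r,k_r)$ with $n_r\asymp k_r\to\infty$ for which the following holds. For every family of codes there are a fixed $t$ and a fixed sequence of true channels, satisfying the hypotheses of \cite[Theorem 1]{MVD}, such that along $(n_r,k_r)$ we have $P_e>\epsilon$, although \eqref{convcond} holds with $c=o(\log k_r)$.
\end{enumerate}
\end{theorem}
\textit{Proof:} See Appendix \ref{convproof}.

For this source, $\bar c-\frac12=\frac12+d^2/(1-d^2)$ \cite{MVD}. So for $d<1/\sqrt5$, no single scheme satisfies \cite[Theorem 1]{MVD} for all $t$ with its third-order term unchanged.

\begin{proposition}[The LM penalty cannot be omitted]\label{nolm}
There is a $\kappa$ with the following property. For every large $n$ there are a $k$, a design with identical letters, and finitely many $\kappa$-regular triples $(P,1,a)$ with $P_1=\dots=P_n$ and
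\[
\sC-kR\ge\frac{n}{4\log^3n},
\]
such that every code has $P_e\ge1-o(1)$ on one of these channels.
\end{proposition}
\textit{Proof:} See Appendix \ref{nolmproof}.

\begin{remark}
Theorem \ref{gmi} cannot hold for deterministic codes, by the classical symmetrization argument \cite{CN}. Take a binary symmetric design channel with crossover probability $\frac14$ and a deterministic encoder $f$. For a source word $s'$, let $P_i$ output either its input or the $i$th letter of $f(s')$, each with probability $\frac12$. At $t=1$, $\sC/n$ is the capacity of the design channel. If $s'$ is an independent copy $S'$ of the source word $S$, the output law is symmetric in $(S,S')$. For $d<\frac12$ their distortion balls are disjoint with probability tending to one. Hence $P_e\ge\frac12-o(1)$ for some $s'$, at any rate.
\end{remark}

\section{Conclusion and Future Directions}\label{end}

A single source-channel code attains the GMI bound, and its optimal worst-case third-order term is $\frac34\log k$. The same code attains the LM bound up to a penalty that is often bounded but cannot always be removed.

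Several refinements remain open. Our dispersion is that of the product ensemble, as in \cite{MVD}; we do not obtain the conditional variance available to ensembles tuned to the channel \cite{SMG}. Theorem \ref{conv} is proved only for the Gaussian source. The channels in Proposition \ref{nolm} change with $n$, and we have not determined which fixed stationary channels incur an LM penalty of order $\sqrt n$ or more.

\appendices

\section{Proof of Proposition \ref{one} and Two Lemmas}\label{aux}

\begin{IEEEproof}[Proof of Proposition \ref{one}]
Condition on the source word. If $\rho=0$, the event in the proposition always holds. Otherwise the selected point has an exponential time $T$ of rate $\rho$ and an independent mark $X^n\sim Q$.

Given this point and $Y^n$, the other points form a Poisson process whose intensity is at most the original one. Write $g_0=g(X^n,Y^n)$. The number of other points with $g(\bar X_j,Y^n)/T_j\ge g_0/T$ is Poisson with mean at most $T/g_0$. So the conditional error probability is at most
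\[
1-\E_T\,e^{-T/g_0}=(1+\rho g_0)^{-1}=\Pp_L[L\ge\log(\rho g_0)].
\]
\end{IEEEproof}

Define
\[
\xi=(\xi_1,\xi_2)=k^{-1/2}\sum_{i\le k}\big(\jmath(S_i)-R,\ \Lambda'(S_i,\lambda^*)\big).
\]
The next lemma follows the tilting argument of \cite{YZ,KV12}, with the remainder kept random as in \cite{Tan}.

\begin{lemma}\label{ball}
The summands of $\xi$ are centered and have finite fourth moments. With probability at least $1-K/k$,
\[
-\log\rho(S^k)\le kR+\sqrt k\,\xi_1+\tfrac12\log k+K(1+\|\xi\|^2).
\]
\end{lemma}
\begin{IEEEproof}
Let $P_{s,\lambda}(dz)\propto e^{-\lambda\dd(s,z)}P_Z^*(dz)$. Under this law, $\dd(s,Z)-d$ has mean $\Lambda'(s,\lambda)$ and variance $-\Lambda''(s,\lambda)$. Put
\[
m(s)=\E\dd(s,Z)^3,\qquad v(s)=\min_{|\lambda-\lambda^*|\le\lambda^*/2}|\Lambda''(s,\lambda)|.
\]
Tilting by $\lambda>0$ does not increase moments of $\dd$. Together with Jensen's inequality, this gives $v\le m^{2/3}$ and $|\jmath|+|\Lambda'(\cdot,\lambda^*)|\le K(1+m^{1/3})$. Since $\E\,m(S)^3<\infty$, the first claim follows from \eqref{srcfacts}.

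Let $v_0=\E v(S)/2$. If $v_0=0$, then $\dd(S,\cdot)$ is almost surely constant under $P_Z^*$. Then $\jmath=\lambda^*\Lambda'(\cdot,\lambda^*)$, contradicting \eqref{srcfacts}. So $v_0>0$.

Let $f(\lambda)=\sum_i\Lambda(S_i,\lambda)$. By Chebyshev's inequality, with probability at least $1-K/k$,
\[
\sum_iv(S_i)\ge kv_0,\qquad\sum_im(S_i)\le Kk,\qquad|f'(\lambda^*)|\le kv_0\lambda^*/2 .
\]
On this event $f''\le-kv_0$ on $[\lambda^*/2,3\lambda^*/2]$. So $f'$ vanishes at some $\hat\lambda$ in this interval, and $f(\hat\lambda)\le f(\lambda^*)+\xi_2^2/(2v_0)$.

Under $\bigotimes_iP_{S_i,\hat\lambda}$, the sum $H=\sum_i(\dd(S_i,Z_i)-d)$ has mean zero and variance in $[kv_0,Kk]$. The third absolute central moments of its terms sum to at most $Kk$. By the Berry--Esseen theorem, $\Pp[-\tau\le H\le0]\ge k^{-1/2}$ for a large constant $\tau$ and all large $k$. Hence
\[
\rho(S^k)=e^{-f(\hat\lambda)}\,\E\big[e^{\hat\lambda H}\one\{H\le0\}\big]\ge e^{-f(\hat\lambda)-\hat\lambda\tau}k^{-1/2}.
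\]
\end{IEEEproof}

\begin{lemma}[Mass of the envelope]\label{env}
For every $y$ and every reference law $\nu$ of either type,
\[
\int e^{h_\gamma(\bar I_\kappa)}d\nu\le K\sqrt\omega,\qquad\qquad\int_Ge^{h_\gamma(\bar I_\kappa)}d\nu\le\frac{K\omega}{\sqrt n},
\]
where $G=G_r$ or $G_{b,r}$ according to the type. The first constant depends only on $\kappa$, and the second only on $\kappa,b,r$.
\end{lemma}
\begin{IEEEproof}
For Type II, $\psi$ is the same at every point of the support of $\nu$. So in both cases $\psi$ is a fixed function, and $\nu_\theta=e^{I_\theta}\nu$ is a probability measure when $\psi(\theta)$ is finite.

Since $h_\gamma$ is continuous and increasing, monotone convergence lets us restrict the supremum to finitely many such $\theta$. Then $\bar I_\kappa=\varphi(U)$, where $\varphi(u)=\max_\theta(\theta u-\psi(\theta))$. The largest maximizer $\theta(u)$ is nondecreasing in $u$. From $\varphi(u)\le\varphi(u_0)+\theta(u)(u-u_0)$ we get
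\begin{equation}\label{tan}
\varphi(u)\le\theta(u_0)u-\psi(\theta(u_0))+(\theta(u)-\theta(u_0))(u-u_0).
\end{equation}

For $m\in\mathbb Z$, let $\mathcal W_m$ be the set of $u$ with $\varphi(u)-kR-\gamma\log k\in[m\omega,(m+1)\omega)$. It is an interval of length at most $\kappa\omega$, and $h_\gamma(\varphi)\le\varphi+1-|m|$ on it. It therefore suffices to prove both bounds for $e^{\varphi(U)}\one\{U\in\mathcal W_m\}$, uniformly in $m$.

For the first bound, partition $\mathcal W_m$ by the value of
\[
\big(\lfloor u/\sqrt\omega\rfloor,\ \lfloor\theta(u)\sqrt\omega\rfloor\big).
\]
Both coordinates are monotone, so there are at most $2\kappa\sqrt\omega+3$ cells. Fix a point $u_0$ in each cell. On that cell the last term of \eqref{tan} is at most $1$, so the cell contributes at most $e$.

For the second bound, partition by $\lfloor u\rfloor$ instead. There are at most $\kappa\omega+2$ cells, and the last term of \eqref{tan} is at most $\kappa$. It remains to show, for all $u$ and all the $\theta$ in question, that
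\begin{equation}\label{anti}
\nu_\theta\big(G\cap\{u\le U\le u+1\}\big)\le K/\sqrt n .
\end{equation}

For Type I, condition on which letters are soft and on the values of the others. The soft letters are independent, and each has density at least $e^{-2\kappa r}$ with respect to $Q_i(\cdot\,|E_i)$. So each contributes to $U$ a term in $[-r,r]$ with variance at least $e^{-2\kappa r}/r$.

For Type II, view $\nu_\theta$ as a law on permutations $\pi$. Condition on the image under $\pi$ of each block, which determines the soft blocks, and on $\pi$ outside the soft blocks. The arrangements within the soft blocks are independent. Each arrangement with a finite sum has probability at least $e^{-\kappa r}/b!$. So each soft block contributes a term with range at most $r$ and variance bounded below.

In both cases, on $G$ the variable $U$ is a constant plus at least $n/r$ such independent terms. The Berry--Esseen theorem gives \eqref{anti}.
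\end{IEEEproof}

\section{Proof of Theorems \ref{gmi} and \ref{lm}}\label{main}

For Theorem \ref{gmi}, use Type I and set $D_A=D_{A^c}=\Gamma=0$. Then $I_t(X^n,Y^n)=\sum_i\imath_i$.

For Theorem \ref{lm}, use Type II and set $D_B=\log^+\Pi_B$. The product $\prod_ie^{a(X_{\pi(i)})}$ and the denominators in \eqref{dens} do not depend on $\pi$. Hence $I_t(X^n,Y^n)=\sum_i\imath_i-\log\Pi_A-\log\Pi_{A^c}$.

In both cases, almost surely,
\begin{equation}\label{It}
I_t(X^n,Y^n)\ge\sum_i\imath_i-D_A-D_{A^c}.
\end{equation}

\emph{Step 1: choosing a function from the list.} We claim that some $F=F_m$, with $m$ depending only on the permitted parameters, satisfies
\begin{equation}\label{claim}
\int F\,d\nu\le Kk^{\gamma-1/2}\ \text{ for all }y,\nu,\qquad\Pp\big[\log F(X^n,Y^n)<h_\gamma(I_t(X^n,Y^n))\big]\le\frac Kn .
\end{equation}

First, $\bar I_\kappa\ge I_t$. Indeed, $e^{\theta U}\le1+e^{tU}$ for $0<\theta<t$, so $\psi(\theta)\to\psi(t)$ as $\theta\uparrow t$ whenever $\psi(t)$ is finite. By Lemma \ref{env}, $F=e^{h_\gamma(\bar I_\kappa)}$ proves the claim for $\gamma=\frac34$, and for $\gamma=\frac12$ in case (b). In case (a), take $F=e^{I_t}$ and use $h_\gamma(v)\le v$.

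Next, suppose that for some fixed $b,r$, and for every $A$, the expected number of $r$-soft letters or blocks is at least $2n/r$. Their indicators are independent given $A$, so $(X^n,Y^n)\in G$ with probability at least $1-r^2/n$. Then $F=e^{h_\gamma(\bar I_\kappa)}\one_G$ proves the claim for $\gamma=\frac12$, and for $\gamma=0$ if $V=0$. Call this the \emph{soft case}. It includes case (d) of Theorem \ref{gmi}. Three cases remain.

\emph{Stationary, Type I.} Suppose that, with positive probability, $q_1(\cdot,Y_1)$ is not $Q_1$-almost everywhere constant on the set where it is positive. Since $q_1(X_1,Y_1)>0$ almost surely, on that event letter $1$ is $r$-soft for all large $r$. We are then in the soft case. Otherwise $q_1(\cdot,Y_1)$ has a single positive value, and $q_1(X_1,Y_1)$ equals it almost surely because the density $p_1$ exists. Then $I_t=I_1$ almost surely, and we take $F=e^{I_1}$.

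\emph{Stationary, Type II.} Suppose that for some $b$, with positive probability, the rearrangements of a block give two distinct finite sums. There are at least $n/b-2$ blocks, so we are in the soft case for large $r$ and $n$. Otherwise, taking $b=|A|$ and $b=|A^c|$ shows that $U$ almost surely has a single finite value on the support of $\nu$. Again $I_t=I_1$.

\emph{Bounded metric, Type II.} For large $n$, \eqref{lmcond} implies $\sC\ge kR/2$. Let
\[
\delta_i=\E\log q_i(X_i,Y_i)-\E\log q_i(\bar X,Y_i),
\]
where $\bar X\sim Q_1$ is independent. The function $a$ is integrable because $\imath_i$ is, and Jensen's inequality in \eqref{dens} gives $\E\imath_i\le t\delta_i$. Thus $\sum_i\delta_i\ge kR/(2\kappa)$.

Take $b=2$ and $r\ge4\kappa$. For a block $\{i,j\}$, the original sum minus the swapped sum has mean $\delta_i+\delta_j$ and modulus at most $4\kappa$. Hence
\[
\delta_i+\delta_j\le1/r+4\kappa\,\Pp[\{i,j\}\text{ is $r$-soft}].
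\]
At most two indices lie outside the blocks, and $|\delta_i|\le2\kappa$. Summing over blocks puts us in the soft case for a large fixed $r$. This proves \eqref{claim}.

\emph{Step 2: reduction to a perturbed sum.} For Type II, $Q$ is a mixture of the laws $\nu$, by exchangeability. So for both types \eqref{claim} gives $\log g\ge\log F-(\gamma-\frac12)\log k-K$. By Lemma \ref{ball}, outside an event of probability $K/n$, the event in Proposition \ref{one} implies
\[
h_\gamma(I_t)\le z:=kR+\gamma\log k+\sqrt k\,\xi_1+K(1+\|\xi\|^2)+L .
\]
Since $h_\gamma$ has slope at least $\frac12$, this implies $I_t\le z+2|z-kR-\gamma\log k|/\omega$. Moreover $\sqrt k|\xi_1|/\omega\le K|\xi_1|$, both sides being zero if $V=0$. Define
\[
W=\sum_i\imath_i-\sC-\sqrt k\,\xi_1,\qquad w=\sC-kR-\gamma\log k,\qquad\Delta=K(1+\|\xi\|^2+|L|).
\]
Using \eqref{It}, we obtain
\begin{equation}\label{pert}
P_e\le\Pp[W\le-w+\Delta+D_A+D_{A^c}]+K/n .
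\end{equation}
Here $W$ is a sum of independent centered terms with total variance $\sigma^2\in[n/\kappa,Kn]$. Their third absolute moments sum to at most $Kn$.

A sum of three terms is at most three times the largest. So the probability in \eqref{pert} is at most
\begin{equation}\label{three}
\Pp[W-3\Delta\le-w]+\sum_{B\in\{A,A^c\}}\Pp[-w<W\le-w+3D_B].
\end{equation}

\emph{Step 3: the source remainder.} We use the following result of Chen and Shao \cite[Theorem 2.1]{CS}. Let $\zeta_j$ be independent, and let $W=\sum_jW_j$ have variance $\sigma^2$, where $W_j$ is a centered function of $\zeta_j$. Let $\Theta$ be a function of all the $\zeta_j$, and let $\Theta_j$ be a function of all but $\zeta_j$. Then the Kolmogorov distance from $(W+\Theta)/\sigma$ to the standard normal law is at most an absolute constant times
\[
\sigma^{-3}\sum_j\E|W_j|^3+\sigma^{-2}\,\E|W\Theta|+\sigma^{-2}\sum_j\E|W_j(\Theta-\Theta_j)|.
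\]
Apply this with $\Theta=-3\Delta$ to the source letters, the pairs $(X_i,Y_i)$, and $L$. The summand attached to $L$ is zero. For a channel pair take $\Theta_j=\Theta$. For a source letter, form $\Theta_j$ by deleting its term from $\xi$.

The fourth moments in Lemma \ref{ball} give $\|\Theta\|_2\le K$ and $\|\Theta-\Theta_j\|_2\le K/\sqrt k$. By the Cauchy--Schwarz inequality, the first term of \eqref{three} is at most $\sQ(w/\sigma)+K/\sqrt n$.

\emph{Step 4: the permanents.} This step is the reason for splitting $[n]$ into two parts. Let $V_i=\Var\imath_i$. Regularity gives
\[
\sum_iV_i^2\le\Big(\sum_i\E|\imath_i-\E\imath_i|^3\Big)^{4/3}\le(\kappa n)^{4/3}.
\]
By Chebyshev's inequality over the choice of $A$, except with probability $Kn^{-2/3}$, we have $kV+\sum_{i\notin B}V_i\ge\sigma^2/4$ for both $B=A$ and $B=A^c$.

Fix such an $A$ and condition on $(X_i,Y_i)_{i\in B}$. This fixes $D_B$ and leaves independent terms of $W$ with total variance at least $\sigma^2/4$. The Berry--Esseen theorem bounds the conditional probability of $-w<W\le-w+3D_B$ by $K(1+D_B)/\sqrt n$. Altogether, for some constant $K_1$,
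\begin{equation}\label{final}
P_e\le\sQ(w/\sigma)+K_1(1+\Gamma)/\sqrt n .
\end{equation}

\emph{Step 5: conclusion.} By assumption, $w\ge\sigma\sQ^{-1}(\epsilon)+c(1+\Gamma)$. Suppose first that the last term of \eqref{final} is at most $\epsilon/2$. Since $\sQ^{-1}$ is Lipschitz on $[\epsilon/2,\epsilon]$ and $\sigma\le K\sqrt n$, we get $P_e\le\epsilon$ for large $c$.

Otherwise $\sqrt n\le K(1+\Gamma)$, so $w\ge c(1+\Gamma)/2$ for large $c$. Markov's inequality applied to $|W|+\Delta+D_A+D_{A^c}$ in \eqref{pert} gives $P_e\le K/c+K/n$. This is at most $\epsilon$ for large $c$ and $n$.\hfill$\blacksquare$

\section{Proof of Proposition \ref{gam}}\label{perm}

Fix $B$ with $|B|=m$. Let $\Pi_B^*$ be $\Pi_B$ with $p_i$ in place of $e^{\imath_i}$, and let $\mathsf T$ be the multiset $\{X_i:i\in B\}$. By symmetrization, $\Pi_B^*$ is the density of the law of $(\mathsf T,Y_B)$ with respect to the product of its marginals.

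The variable $\Pi_B$ is a function of $(\mathsf T,Y_B)$ with mean one under that product. Hence $\E[(1+\Pi_B)/\Pi_B^*]\le2$, and Jensen's inequality gives
\begin{equation}\label{dv}
\E\log^+\Pi_B\le\log2+I(\mathsf T;Y_B)\le\log2+\log\E\Pi_B^* .
\end{equation}

Let $f_i$ be either $p_i$ or $e^{\imath_i}$, and put $M_i(x,x')=\int f_i(x',y)P_i(dy|x)$. The expectation of the corresponding permanent is the average over $\pi$ of
\[
\int\prod_{i\in B}M_i(x_i,x_{\pi(i)})\prod_{i\in B}Q_1(dx_i).
\]
This integral factors over the cycles of $\pi$. Suppose every cycle of length $l$ contributes at most $1+\alpha_l$, where $\alpha_l\ge0$. By the cycle-index formula, the expectation is at most the coefficient of $z^m$ in $(1-z)^{-1}\exp(\sum_{l\le m}\alpha_lz^l/l)$. This coefficient is at most
\begin{equation}\label{cyc}
\exp\Big(\sum_{l\le m}\alpha_l/l\Big).
\end{equation}

(a) Take $f_i=p_i$. As an operator on $L^2(Q_1)$, $M_i$ is the projection onto constants plus a positive operator $N_i$ on their orthogonal complement. The trace of $N_i$ is the $\chi^2$-information, and its norm is the squared maximal correlation. A cycle $(i_1,\dots,i_l)$ therefore contributes
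\[
1+\operatorname{tr}(N_{i_1}\cdots N_{i_l})\le1+\beta\eta^{l-1}.
\]
Now use \eqref{dv} and \eqref{cyc}.

(b) Take $f_i=e^{\imath_i}$. Then $M_i$ is a Markov transition density with values in $[e^{-\beta},e^\beta]$, so it contracts total variation by the factor $1-e^{-\beta}$. The $l$-step density $M$ along a cycle thus satisfies
\[
|M(x,x')-M(x_0,x')|\le\alpha_l:=e^\beta(1-e^{-\beta})^{l-1}
\]
for all $x,x_0,x'$. Hence $\int M(x,x)Q_1(dx)\le1+\alpha_l$. By \eqref{cyc}, $\E\Pi_B\le\exp(e^{2\beta})$. Finally, $\E\log^+\Pi_B\le\log(1+\E\Pi_B)$.

(c) Let $\hat X$ be a quantization of $X$ with $N$ values. Given $\mathsf T$, the word $\hat X_B$ is uniform on a type class. Therefore
\[
I(X_B;Y_B|\mathsf T)\ge H(\hat X_B|\mathsf T)-H(\hat X_B|Y_B)\ge mI(\hat X;Y)-N\log(m+1).
\]
It follows that $I(\mathsf T;Y_B)\le n[I(X;Y)-I(\hat X;Y)]+N\log(n+1)$. The bracket can be made arbitrarily small, and \eqref{dv} completes the proof.\hfill$\blacksquare$

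\section{Proof of Theorem \ref{conv}}\label{convproof}

\subsection{Gaussian Balls}

Here $R=\frac12\log(1/d)$ and $V=\frac12$. Write $P_S$ for the law of the source word, and put
\[
\jmath_k(s)=kR+\tfrac12(\|s\|^2-k),\qquad\Ball(z)=\{s:\|s-z\|^2\le kd\}.
\]
The measure $\mu=e^{\jmath_k}P_S$ is $(2\pi ed)^{-k/2}$ times Lebesgue measure. So for every $z$,
\begin{equation}\label{mu}
\frac{d\mu}{d\mathcal N(z,dI)}(s)=\exp\frac{\|s-z\|^2-kd}{2d}.
\end{equation}
In particular, a ball of squared radius $kd+x$ has $\mu$-measure at most $e^{x/(2d)}$. The set $\Ball(z)\cap\Ball(z')$ lies in a ball of squared radius $kd-\|z-z'\|^2/4$, so
\begin{equation}\label{inter}
\mu(\Ball(z)\cap\Ball(z'))\le e^{-\|z-z'\|^2/(8d)}.
\end{equation}

We also need the Gaussian form of the $1/k$ prefactor used in \cite{Mah,Tan}. For large $k$, every $z$ and every $v\ge kR-2k^{2/3}$,
\begin{equation}\label{single}
P_S\big(\Ball(z)\cap\{\jmath_k>v\}\big)\le Ke^{-v}/k .
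\end{equation}
To see this, note that the set is empty unless $\|z\|\ge(1-\sqrt d)\sqrt k/2$. Let $u_1=\langle s-z,z\rangle/\|z\|$ and $u_2=\|s-z\|^2$. Under $\mathcal N(z,dI)$, the variable $(u_2-u_1^2)/d$ is $\chi^2_{k-1}$ and independent of $u_1$. So $(u_1,u_2)$ has density at most $K/\sqrt k$. By \eqref{mu}, the probability is at most
\[
\frac K{\sqrt k}\iint e^{(u_2-kd)/(2d)}\one\{u_2\le kd\}\,e^{-\jmath_k}\one\{\jmath_k>v\}\,du_1\,du_2 .
\]
Since $\jmath_k=\mathrm{const}+\|z\|u_1+u_2/2$, the integral equals $2d\,e^{-v}/\|z\|$. This proves \eqref{single}.

\subsection{A Lemma on Nested Channels}

Put $J=\lfloor k^{1/4}\rfloor$, $M=2^J$ and $\ell=\log M$. Consider words in $[M_0]\times[M]^J$, with coordinates numbered $0,\dots,J$. For $j\in[J]$, channel $j$ keeps coordinates $0,\dots,j$ and replaces the others by independent uniform symbols. Let
\[
C_j=\log M_0+j\ell,\qquad H_j=\{s:\jmath_k(s)>C_j-\tfrac34\log k\}.
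\]
By \eqref{single}, on any one channel a code reproduces at most $Kk^{-1/4}$ of the source mass in $H_j$. The next lemma shows that the same bound holds for the \emph{sum} over all $J$ channels.

\begin{lemma}\label{nest}
Let $k$ be large and $\log M_0\ge kR-k^{2/3}$. Fix a deterministic encoder $f$ and decoder $z(\cdot)$. Let $e_j$ be the probability, on channel $j$, that $S^k\in H_j\cap\Ball(z(Y))$. Then $\sum_{j=1}^Je_j\le Kk^{-1/4}$.
\end{lemma}
\begin{IEEEproof}
A \emph{$j$-node} is a set of words with prescribed coordinates $0,\dots,j$. There are $e^{C_j}$ of them. Let $\mathcal E_j(y)$ be the preimage under $f$ of the $j$-node containing $y$. With $y$ uniform,
\[
e_j=\E\,\alpha_j(y),\qquad\alpha_j(y)=e^{C_j}P_S\big(\mathcal E_j(y)\cap H_j\cap\Ball(z(y))\big)\le Kk^{-1/4},
\]
by \eqref{single}. Call $y$ \emph{$j$-active} if $\alpha_j(y)\ge k^{-2}$ and $P_S(\mathcal E_j(y))\le k^2e^{-C_j}$.

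The second condition fails on at most a fraction $k^{-2}$ of the nodes. So inactive pairs $(y,j)$ contribute at most $KJk^{-2}$ to $\sum_je_j$. The smallest active level of each $y$ contributes at most $Kk^{-1/4}$ in total. Since $\ell\asymp k^{1/4}$, it now suffices to prove that for $j<j'$,
\begin{equation}\label{later}
\E\big[\alpha_{j'}(y)\one\{y\text{ is $j$-active}\}\big]\le4k^5e^{-\ell/2}.
\end{equation}

Fix a $j$-node and let $\delta^2=96d\log k$. Among the reproductions of its $j$-active words, choose a maximal set of points at mutual distance at least $\delta$. We claim that it has fewer than $2k^4$ points.

Each chosen point $z$ gives a subset $\mathcal E_j\cap H_j\cap\Ball(z)$ of $\mathcal E_j$ with probability at least $k^{-2}e^{-C_j}$. On $H_j$ we have $P_S\le ke^{-C_j}\mu$. So by \eqref{inter}, any two of these subsets intersect in probability at most $k^{-11}e^{-C_j}$. A union of $2k^4$ of them would have probability at least $(2k^2-2k^{-3})e^{-C_j}>k^2e^{-C_j}$, contradicting activity. This proves the claim.

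Every $j$-active word of the node has its reproduction within $\delta$ of a chosen point. Fix such a point $z_0$, and let $\ell'=(j'-j)\ell$. The node contains $e^{\ell'}$ nodes of level $j'$. In each of them, choose a word maximizing $\alpha_{j'}$ subject to $\|z(y)-z_0\|\le\delta$, if there is one. Let $\mathcal U$ be the union of the balls of the chosen words. The preimages of distinct $j'$-nodes are disjoint, so
\begin{equation}\label{union}
\E\big[\alpha_{j'}(y)\one\{\|z(y)-z_0\|\le\delta\}\,\big|\,\text{node}\big]\le e^{-\ell'}e^{C_{j'}}P_S(\mathcal U\cap H_{j'})\le ke^{-\ell'}\mu(\mathcal U).
\end{equation}

The part of $\mathcal U$ with $\|s-z_0\|^2\le kd+d\ell'$ has $\mu$-measure at most $e^{\ell'/2}$. If $s$ lies outside this part but in a chosen ball $\Ball(z')$, then
\[
2\langle s-z',z'-z_0\rangle>d\ell'-\delta^2\ge d\ell'/2 .
\]
On $\Ball(z')$ we have $\mu\le\mathcal N(z',dI)$ by \eqref{mu}. So these $s$ have $\mu$-measure at most $\exp(-d\ell'^2/(32\delta^2))\le e^{-\ell'}$ for large $k$.

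There are at most $e^{\ell'}$ balls, so $\mu(\mathcal U)\le e^{\ell'/2}+1$. Substituting in \eqref{union}, summing over $z_0$ and averaging over nodes gives \eqref{later}.
\end{IEEEproof}

\subsection{Proof of Part (a)}

\emph{The channels.} Let $m=\lceil2kR/\log2\rceil$, $n=m+1$ and $\tau_l=1+l/J$. The first $m$ design letters are binary erasure channels with erasure probability $\frac12$. The last design letter has alphabet $[M]^J$ and transition probability proportional to
\[
\prod_{l=1}^JM^{\one\{x_l=y_l\}/\tau_l}.
\]
It is symmetric with an invertible matrix. So for every letter, the uniform input is the unique capacity-achieving input.

In the true channel $P^{(j)}$, $j\in[J]$, the last letter keeps its first $j$ coordinates and replaces the others by independent uniform symbols. The first $m$ letters have erasure probability $\varepsilon_j$, defined by
\[
m(1-\varepsilon_j)\log2+j\ell=kR+\sigma_0\sQ^{-1}(\epsilon)+\tfrac34\log k-c_0,\qquad\sigma_0^2=\frac k2+\frac{m\log^22}4 .
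\]
The constant $c_0$ is chosen below. Once $k$ is large in terms of $c_0$, we have $|\varepsilon_j-\frac12|\le K/\sqrt k$. This and all later constants $K$ are independent of $c_0$.

\emph{Their rates.} Take any $t_j\in[\tau_{j-1},\tau_j]$ and let $w_l=M^{t_j/\tau_l}$. For an erasure letter, $\imath_i$ is $\log2$ if the letter is received and $0$ otherwise. For the last letter,
\[
\imath_n=j\ell-\sum_{l\le j}\log\Big(1+\frac{M-1}{w_l}\Big)-\sum_{l>j}\log\Big(1+\frac{w_l-1}M\Big)+\sum_{l>j}\one\{X_{n,l}=Y_{n,l}\}\log w_l .
\]
Since $\log(w_l/M)=J(t_j-\tau_l)(\log2)/\tau_l$, the first two sums are bounded by convergent geometric series. The last sum is at most $J\ell$, and it is nonzero with probability at most $J/M$.

So $\E\imath_n=j\ell+O(1)$, and the second and third absolute central moments of $\imath_n$ tend to zero. The triples $(P^{(j)},t_j,0)$ are therefore $\kappa$-regular for a fixed $\kappa$, and $\sigma^2=\sigma_0^2+O(1)$. They satisfy \eqref{convcond} with $c=c_0+K$.

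\emph{The error probability.} We bound the average of $P_e$ over $j$, so we may assume that the code is deterministic. Given an erasure pattern with $u$ received bits, we are in the setting of Lemma \ref{nest} with $M_0=2^u$. On $P^{(j)}$,
\begin{equation}\label{lower}
P_e\ge\Pp\big[\jmath_k(S^k)>u\log2+j\ell-\tfrac34\log k\big]-\E\,e_j,
\end{equation}
where the last expectation is over the pattern. By the Berry--Esseen theorem, the first term is at least
\[
\sQ\big(\sQ^{-1}(\epsilon)-c_0/\sigma_0\big)-\frac K{\sqrt k}\ \ge\ \epsilon+\frac{c_0/K-K}{\sqrt k}.
\]

Patterns with $u\log2<kR-k^{2/3}$ have total probability at most $e^{-k^{1/3}/K}$, by Hoeffding's inequality. For every $j$, the probability of a given pattern is at most $2^{-m}e^{K|u-m/2|/\sqrt k}$. The sum of this bound over all patterns is at most $K$, by Hoeffding's lemma. Lemma \ref{nest} therefore gives
\begin{equation}\label{sume}
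\sum_{j=1}^J\E\,e_j\le Kk^{-1/4}.
\end{equation}
Dividing by $J$, the average of $\E e_j$ is at most $K/\sqrt k$. For a large constant $c_0$, the average of \eqref{lower} over $j$ exceeds $\epsilon$.

\subsection{Proof of Part (b)}

Concatenate the design channels above for rapidly increasing $k_1,k_2,\dots$, and let $n_r$ be the total length of stages $1,\dots,r$. Embed all alphabets in $\mathbb N$, letting each unused input produce the output law of the uniform input. This preserves the unique capacity-achieving inputs of the design channels.

Given the codes, we choose an index $j_r$ at each stage so that the intervals $[\tau_{j_r-1},\tau_{j_r}]$ are nested. Suppose the earlier stages have been chosen, and write $J_r$ for the value of $J$ at stage $r$. At least $J_r/(2J_{r-1})$ indices have their intervals inside the previous one.

Reveal the inputs of all earlier stages to the decoder, which can then simulate their outputs. This adds to $\log M_0$ an amount that depends only on $k_1,\dots,k_{r-1}$. Now average \eqref{lower} over the eligible indices only, using \eqref{sume}. For some $c_0$ depending only on $k_1,\dots,k_{r-1}$, and all large $k_r$, one eligible index has $P_e>\epsilon$. Call it $j_r$.

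None of the thresholds depends on the codes. So the $k_r$ can be fixed in advance, large enough that $c_0$ and the contributions of earlier stages to $\sC$ and $\sigma^2$ are $o(\log k_r)$. Let $t$ be the common point of the nested intervals. Then \eqref{convcond} holds at every stage with $c=o(\log k_r)$.

Every letter has finite capacity, positive mean information and a uniformly bounded third absolute central moment, and $V>0$. Hence the hypotheses of \cite[Theorem 1]{MVD} hold.\hfill$\blacksquare$

\section{Proof of Proposition \ref{nolm}}\label{nolmproof}

Let $N=n^8$ and $p=(\log n)^{-3}$. The input $(u,v)$ is uniform on $\{0,1\}\times[N]$. Each set $\mathcal D\subset[N]$ of size $n^4$ defines a channel as follows. The output always contains $u$. With probability $p$ it also contains, in random order, $v$ and a decoy drawn uniformly from $\mathcal D$.

The metric is the indicator that $u$ matches and that $v$ belongs to the output pair, if there is one. It does not depend on $\mathcal D$. Take $t=1$ and $a(u,v)=-\one\{v\in\mathcal D\}\log N$.

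If $v\notin\mathcal D$, then $\imath_i=\log2+\one\{\text{pair}\}\log N+O(n^{-4})$. The event $v\in\mathcal D$ has probability $n^{-4}$, and on it $|\imath_i|=O(\log n)$. So the third moments are bounded and $\sC=n\log2+np\log N+o(1)$. Put
\[
\delta=\tfrac18np\log2,\qquad k=\big\lfloor(n\log2+np\log N-4\delta)/R\big\rfloor .
\]
The triples are then $\kappa$-regular for a fixed $\kappa$, and $\sC-kR\ge np/4$ for large $n$.

Now average over a uniformly random $\mathcal D$. The $n$ potential decoys are distinct with probability $1-o(1)$, and given this they are uniform over distinct tuples. So, at a cost $o(1)$ in total variation, we may replace them by i.i.d. uniform elements of $[N]$.

For the resulting channel, consider the log-likelihood ratio against the output law of the uniform input. For every input word, with probability $1-o(1)$, it equals $n\log2+\Xi\log(N/2)$, where $\Xi\sim\mathrm{Bin}(n,p)$ is the number of pairs. This variable has mean $kR-4\delta+O(1)$ and variance $O(n)$.

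Since $\delta/\sqrt n\to\infty$, with probability $1-o(1)$ the log-likelihood ratio is at most $kR-2\delta$ and $\jmath_k(S^k)>kR-\delta$. A change of measure, together with $\mu(\Ball(z))\le1$, bounds the average success probability of any code by
\[
o(1)+e^{kR-2\delta}\sup_zP_S\big(\Ball(z)\cap\{\jmath_k>kR-\delta\}\big)\le o(1)+e^{-\delta}.
\]
Hence $P_e\ge1-o(1)$ for some $\mathcal D$.\hfill$\blacksquare$

\end{document}
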